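# Plane M-curves of large degree with prescribed nests

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence theorems for $M$-curves in $\mathbf{RP}^2$ in which the number of ovals in every region is prescribed exactly. For curves of degree $2k$ without nests of depth three, and for curves with two non-empty ovals, the Gudkov–Rokhlin congruence and the Petrovsky inequalities are sufficient outside thin boundary strips. When the number of non-empty ovals is fixed, this answers Hilbert's sixteenth problem for all but a fraction $O(1/k)$ of these isotopy types. We also give existence theorems for odd degree, and for nests whose depth is proportional to the degree.

## 1. Introduction and statement of the results

This paper concerns the following question: to what extent do the classical restrictions describe the isotopy types of $M$-curves?

In low degrees they leave many types that have to be excluded by other means. Examples are Viro's parity theorem for three nests in degree 8 [11], the congruence for four nests in degree 9 [9], and the prohibitions of [3], [7], [8], several of which come from the Murasugi–Tristram inequality. We show that, for several natural families in large degree, any further restriction can affect only a small part of the isotopy types.

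Let $d=2k$ or $d=2k+1$, and set
$$g=\frac{(d-1)(d-2)}2,\qquad \lambda=\frac{(k-1)(k-2)}2 .$$
An *$M$-scheme of degree $d$* is an isotopy type of $g+1$ disjoint circles in $\mathbf{RP}^2$. If $d$ is even, all of them are ovals. If $d$ is odd, exactly one is one-sided; it is denoted by $\mathcal J$. The scheme is *realizable* if it is the isotopy type of a nonsingular real algebraic curve of degree $d$.

An oval is *even* (resp. *odd*) if it lies inside an even (resp. odd) number of other ovals. Let $p$, $n$, $r$ be the numbers of even, odd and non-empty ovals. For $d=2k$, a realizable $M$-scheme satisfies the Gudkov–Rokhlin congruence
$$p-n\equiv k^2 \pmod 8 \tag{1}$$
and the following consequences of the Petrovsky inequalities as strengthened by Arnold (see [1], [10], [12]):
$$p\le \tfrac32k(k-1)+1+r,\qquad n\le \tfrac32k(k-1)+r. \tag{2}$$

A scheme without nests of depth three has the form
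$$\langle\alpha\sqcup1\langle\beta_1\rangle\sqcup\dots\sqcup1\langle\beta_r\rangle\rangle,\qquad \beta_i\ge1,$$
with $\mathcal J$ added when $d$ is odd. Here $n=\beta_1+\dots+\beta_r$.

**Theorem 1.1.** *Let $S$ be an $M$-scheme of degree $d$ without nests of depth three. Suppose that $r\ge1$ and*
$$\sum_{i=1}^r\min\Big(\beta_i,\ \frac{\beta_i}3+6k\Big)\le\lambda. \tag{3}$$

*a) If $d$ is odd, then $S$ is realizable.*

*b) If $d$ is even, then $S$ is realizable if and only if $n\ge\lambda$ and $n\equiv\lambda\pmod4$.*

Condition (3) holds if $n\le\lambda$, and also if $n\le3\lambda-18rk$. For comparison, (2) gives $n\le3\lambda+3(k-1)+r$. Thus, in even degree, the question is settled for every partition of $n$, except when $n$ lies within $O(rk)$ of its upper bound.

Now let us allow deeper nests. A *region* of a scheme is a component of its complement other than the interior of an empty oval. We say that an empty oval *lies in* the region adjacent to it.

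**Definition.** A scheme is *balanced with margin $\mu$* if every empty oval can be assigned to a boundary component of its region, which is either a non-empty oval or $\mathcal J$, so that:

1. if a non-empty oval receives $x$ ovals from inside and $y$ ovals from outside, then $3x-y\ge\mu$ and $3y-x\ge\mu$;
2. when $d$ is odd, $\mathcal J$ receives at least $\mu$ ovals.

For $M$-schemes with small $r$, the inequalities (2) say roughly that $1/3\le p/n\le3$. Balance asks for the same at each non-empty oval separately.

**Theorem 1.2.** *There is an absolute constant $C$ with the following property. Let $S$ be an $M$-scheme of degree $d$ which has no two disjoint nests of depth three and is balanced with margin $Cd$. If $d$ is odd, then $S$ is realizable. If $d$ is even, then $S$ is realizable if and only if it satisfies* (1).

Here nests are called disjoint if they bound disjoint discs. The number of non-empty ovals and the depth of the main nest may grow linearly with $d$. The two theorems are proved in Sections 6 and 7.

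All our curves are obtained by Viro's combinatorial patchworking from Harnack distributions of signs, see [6]. We modify these distributions along splits in the sense of Haas [5], whose theorem describes the maximal curves obtainable in this way; see also [2]. The resulting isotopy types in degrees 8 and 9 were enumerated by computer in [4]. Our contribution is a family of splits for which the inverse problem can be solved in every degree: given the scheme, find the splits.

The results stop short of a full classification. They do not cover the deep nests of depth $k-1$ studied in [8], nor the six undecided $M$-schemes of degree 8. We do not claim that balance is necessary.

## 2. Application for curves with few non-empty ovals

### 2.1. Curves without nests of depth three

**Corollary 2.1.** *Fix $r\ge1$. Consider the $M$-schemes of degree $2k$ with $r$ non-empty ovals and no nests of depth three that satisfy* (1) *and* (2). *All but a fraction $O(1/k)$ of them are realizable.*

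*Proof.* These schemes correspond to partitions of $n$ into $r$ parts, where $n\equiv\lambda\pmod 4$ and $\lambda-r\le n\le3\lambda+3(k-1)+r$. Their number is of order $k^{2r}$. Theorem 1.1 realizes all of them except for $O(k)$ values of $n$, and each value accounts for $O(k^{2r-2})$ schemes. ∎

In particular, the parity theorem of [11] has no analogue for three nests in large degree.

### 2.2. Curves with two non-empty ovals

There are two families,
$$\langle\alpha\sqcup1\langle\beta\rangle\sqcup1\langle\gamma\rangle\rangle\qquad\text{and}\qquad\langle\alpha\sqcup1\langle\beta\sqcup1\langle\gamma\rangle\rangle\rangle .$$
The six undecided schemes of degree 8 belong to them (see [7]). The first family is covered by Theorem 1.1.

**Corollary 2.2.** *There is an absolute constant $C'$ such that an $M$-scheme $\langle\alpha\sqcup1\langle\beta\sqcup1\langle\gamma\rangle\rangle\rangle$ of degree $2k$ with*
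$$\alpha,\gamma\ge C'k,\qquad \tfrac12k^2+C'k\le\beta\le\tfrac32k^2-C'k$$
*is realizable if and only if it satisfies* (1). *Hence, among all $M$-schemes with two non-empty ovals that satisfy* (1) *and* (2), *all but a fraction $O(1/k)$ are realizable.*

*Proof.* Let $\mu=\lceil Cd\rceil$. The scheme is balanced with margin $\mu$ if $\beta=\beta'+\beta''$ for some integers with
$$\frac{\alpha+\mu}3\le\beta'\le3\alpha-\mu,\qquad \frac{\gamma+\mu}3\le\beta''\le3\gamma-\mu .$$
Such integers exist when $\alpha,\gamma\ge\mu$ and
$$\frac{\alpha+\gamma+2\mu}3+2\le\beta\le3(\alpha+\gamma)-2\mu.$$
Since $\alpha+\beta+\gamma=2k^2-3k$, this follows from the hypothesis for a suitable $C'$. The excluded strips contain $O(k^3)$ of the schemes satisfying (1) and (2), whose total number is of order $k^4$. ∎

## 3. Patchworking and Harnack distributions

Let $\Delta$ be the triangle with vertices $(0,0)$, $(d,0)$, $(0,d)$. It has $g$ interior lattice points. A lattice triangulation of $\Delta$ is *primitive* if every lattice point is a vertex. A subdivision is *convex* if its cells are the domains of linearity of a convex piecewise linear function.

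Let a sign $s(v)=\pm1$ be given at each lattice point. We reflect the triangulation in the axes to get a triangulation of $\Diamond=\{|a|+|b|\le d\}$, and we extend the signs by
$$s(\varepsilon_1a,\varepsilon_2b)=\varepsilon_1^a\varepsilon_2^b\,s(a,b).$$
In each triangle with vertices of both signs, we draw the midline separating them. Finally, we identify the antipodal points of $\partial\Diamond$.

**Theorem 3.1** (Viro; see [6]). *If the triangulation is primitive and convex, the resulting curve in $\mathbf{RP}^2$ is isotopic to a nonsingular real algebraic curve of degree $d$.*

The components of the complement of this curve correspond to the components of a graph $\Gamma$. Its vertices are the lattice points of $\Diamond$, taken after the identification. Its edges are the edges of the triangulation whose ends have equal signs.

Lattice points fall into four parity classes modulo 2. A point is *even* if both its coordinates are even. The two ends of an edge of a primitive triangulation always lie in different classes.

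A *Harnack distribution* is determined by a sign $\sigma$ and a quadrant $q$, called *special*. In $q$, the even points have sign $\sigma$ and all other points have sign $-\sigma$.

**Lemma 3.2.** *a) In each quadrant, one parity class (the minority) has the sign opposite to that of the other three (the majority). Each class is the minority in exactly one quadrant; for the even class this is $q$. The majority sign is $-\sigma$ in $q$ and $\sigma$ in the other quadrants.*

*b) Keep the signs on two parity classes and reverse them on the other two. The result is a Harnack distribution with a different special quadrant. The sign $\sigma$ is unchanged if and only if the even class is one of those kept.*

*Proof.* Passing from $q$ to the other three quadrants multiplies the signs by the three non-trivial characters of $(\mathbf Z/2)^2$. This gives (a). The operation in (b) is multiplication by a non-trivial character or by its negative. ∎

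## 4. Cuts and switches

Call the line $a+b=j$ the *$j$-th row*. Row $2t$ contains $t-1$ even points with positive coordinates. We number all such points row by row, and within a row by decreasing $a$.

We use three kinds of *splits*.

* **The cut $K_m$.** Let $(a+1,\,2t-a-1)$ be the $m$-th even point, so that $a$ is odd. Then $K_m$ is the broken line with vertices
$$(0,2t-2),\qquad (a,2t-a),\qquad (2t+2,0).$$
Its middle vertex is its *apex*, and $t$ is its *index*.
* **The switch $T_t$** of *index* $t\ge1$ is the segment from $(0,2t-1)$ to $(2t+1,0)$.
* **A corner switch**, for even $d\ge 6$, is a segment from $(0,d-5)$ to $(a,d-a)$, where $0<a<d$ and $\gcd(a,10)=1$.

None of these segments has lattice points in its interior. The lattice points of each split belong to exactly two parity classes. The even class is one of them for a cut, but not for a switch.

A collection of splits is *admissible* if:

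1. all indices are at most $k-1$;
2. the index of any cut differs from the index of any switch $T_t$ by at least 2;
3. there is at most one corner switch, and if there is one, all indices are at most $k-4$.

**Lemma 4.1.** *All segments of an admissible collection are edges of one convex primitive triangulation of $\Delta$.*

*Proof.* Take all the switches. For each index $t$ of a cut, take also the three chords
$$[(0,2t-2),(2t,0)],\qquad[(0,2t),(2t,0)],\qquad[(0,2t),(2t+2,0)].$$
By admissibility, no two of these chords of $\Delta$ cross. They define a convex subdivision, given by the sum of the absolute values of affine functions vanishing on them.

Slightly lowering the function at a lattice point and passing to the lower convex hull refines the subdivision: the cells containing this point are coned from it. Do this first at the apexes. An apex of index $t$ lies on the common side of two triangles whose opposite vertices are $(0,2t-2)$ and $(2t+2,0)$. Hence both segments of its cut become edges. Then do the same at all the other lattice points. Edges without interior lattice points survive these refinements. ∎

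Let $e(\gamma)$ be the number of even points with positive coordinates on the side of the split $\gamma$ that contains the origin. Then $e(K_m)=m$. For any split of index $t$,
$$\frac{(t-1)(t-2)}2\le e(\gamma)\le\frac{t(t-1)}2 . \tag{4}$$

The *excess* of a polygon is the number of its non-even interior lattice points minus the number of its even ones. Set $e_t=e(T_t)$, and let $\delta_t$ be the excess of the triangle cut off by $T_t$.

**Lemma 4.2.** *a) We have $\delta_t=4\lfloor t^2/4\rfloor$. In particular, $0<\delta_{t+1}-\delta_t\le2t+2$. Moreover, $e_{t'}-e_t\le(\delta_{t'}-\delta_t)/2$ for $t'\ge t$.*

*b) Let $d=2k\ge12$, and let $\tau$ be a multiple of 4 with $0<\tau<2k$. Then some corner switch cuts off a triangle of excess $\tau$ at the vertex $(0,d)$.*

*Proof.* a) The triangle has $2t(t-1)$ interior points. It contains the points of row $2t$ with $t<a<2t$, so $e_t=t(t-1)/2-\lfloor t/2\rfloor$. Hence
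$$\delta_t=t(t-1)+2\lfloor t/2\rfloor=4\lfloor t^2/4\rfloor.$$
The last assertion holds because $\delta_t-2e_t=4\lfloor t/2\rfloor$ is non-decreasing.

b) The triangle has $\sum_{h=1}^4\lfloor ah/5\rfloor=2(a-1)$ interior points, of which $\lfloor a/10\rfloor+\lfloor3a/10\rfloor$ are even. For $a=10b+1,\ 10b+3,\ 10b+7$, its excess is therefore $12b,\ 12b+4,\ 12b+8$ respectively. So $\tau$ is attained with $a\le5\tau/6+1<2k$. ∎

The next lemma follows directly from (4) and the definition of $K_m$.

**Lemma 4.3.** *a) If $m\le\lambda$, then $K_m$ has index at most $k-1$. If $e(\gamma)\le\lambda-3k$, then $\gamma$ has index at most $k-4$.*

*b) If $K_m$ has index $t\le k-1$, then $e_{t+2}\le m+3k$.*

*c) If $t\le k-1$ and $m\ge e_t+2k$, then $K_m$ has index at least $t+2$.* ∎

## 5. The isotopy type of the patchworked curve

An admissible collection divides $\Delta$ into polygons called *zones*. They are linearly ordered, starting from the origin. The triangle cut off by a corner switch is the *corner zone*. The last zone other than the corner zone is called *final*. Every zone other than the corner zone contains an even point on each coordinate axis.

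Put a Harnack distribution on the first zone. On crossing a split, apply Lemma 3.2(b), keeping the two parity classes that occur on the split. This defines signs on all of $\Delta$. By Lemma 4.1 and Theorem 3.1, we obtain a real algebraic curve $A$ of degree $d$.

To describe $A$, we give each zone two *labels*, a *main* one and a *side* one. The first zone gets two different labels. Then:

* on crossing a cut, the main label is kept and the side label is replaced by a new one;
* on crossing a switch, including a corner switch, the two labels are exchanged.

**Lemma 5.1.** *The curve $A$ is an $M$-curve with the following arrangement.*

*a) The complement of $A$ consists of one disc for each lattice point interior to a zone, and one component for each label. The only exception is that, for odd $d$, the two labels of the final zone give the same component.*

*b) Each of these discs is bounded by an empty oval. The oval lies in the side component of the zone if the point is even, and in the main component otherwise.*

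*c) The main and side components of each zone are adjacent.*

*d) The main component of the final zone lies outside all ovals.*

Maximality here is a case of Haas's theorem. The proof below gives it along with the rest.

*Proof.* For a zone $Z$ and a quadrant, define the *background* as the set of majority points in that copy of $Z$. Every triangle has at least two majority vertices, and every edge has at least one. Hence each background is connected in $\Gamma$.

Give the background in the special quadrant the side label of $Z$, and give the other three the main label. Within a zone, the label of a background is determined by its sign. The sign attached in this way to a label does not change on crossing a split.

*Step 1. The vertices and edges of $\Gamma$.* Each edge of $\Gamma$ lies in a background, because its ends have equal signs and different parities. A minority copy of a point interior to a zone is isolated in $\Gamma$. It gives an empty oval, and Lemma 3.2(a) shows that the surrounding background has the label stated in (b).

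All other vertices of $\Gamma$ belong to backgrounds. First let $v\in\partial\Delta$. Take a triangle $vv'w$ with $vv'\subset\partial\Delta$. In $\mathbf{RP}^2$, each copy of $vv'$ is adjacent to two copies of this triangle, and $v$ and $w$ have equal signs in exactly one of them. So every copy of $v$ is the end of an edge of $\Gamma$.

Now let $v$ be an apex. It has sign $-\sigma$ in exactly two quadrants. These are the special quadrants of the two adjacent zones, and in each of them $v$ is a majority point of the corresponding zone. In the other two quadrants it is a majority point of both zones.

*Step 2. Backgrounds that meet have the same label.* For odd $d$, ignore for the moment the antipodal identification. Then backgrounds that meet have the same sign. This proves the claim for backgrounds of one zone, and for those of two zones separated by a switch.

Zones can also meet at ends or apexes of cuts. If the common point has sign $\sigma$, both backgrounds carry the common main label. If it has sign $-\sigma$, it is a copy of an apex. It cannot belong to backgrounds of both zones, since their special quadrants differ.

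For odd $d$, the antipodal identification reverses signs and involves only the final zone. It glues the side background of that zone to a main one.

*Step 3. Backgrounds with the same label are connected to each other.* The three main backgrounds of a zone are joined through its even points on the two axes. In the corner zone they are joined through the vertex $(0,d)$.

Across a cut, the main backgrounds are joined through the ends of the cut. Across a switch, take an end of the switch and its copy in the special quadrant of one of the two zones. This point lies in the side background of that zone and in a main background of the other. This proves (a) and (b).

*Step 4.* Let $c$ be the number of cuts. There are $g-c$ points interior to zones and $c+2$ labels. So the complement has $g+2$ components for even $d$, and $g+1$ for odd $d$. In both cases $A$ is an $M$-curve.

An even point of $Z$ on an axis belongs to the main component. In the special quadrant, its neighbours in $Z$ belong to the side component. This proves (c).

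For even $d$, the main backgrounds of the final zone contain a path in $\Diamond$ from $(d,0)$ to $(-d,0)$. This is a one-sided loop, so it lies outside all ovals. For odd $d$, the main component of the final zone is adjacent to itself by (a) and (c), so it is adjacent to $\mathcal J$. This proves (d). ∎

The cuts divide the sequence of zones into *blocks*. All zones of a block have the same unordered pair of labels. Thus each block corresponds to one component of $A$, which separates the two components of the complement having these labels. For odd $d$, the last block corresponds to $\mathcal J$.

## 6. Proof of Theorem 1.1

*Necessity in (b).* We have $p+n=k^2+2\lambda$, so (1) is equivalent to $n\equiv\lambda\pmod4$. Rokhlin's complex orientation formula [10] reads
$$2(\Pi^+-\Pi^-)=p+n-k^2,$$
where $\Pi^\pm$ are the numbers of positive and negative pairs of nested ovals. In our case $\Pi^++\Pi^-=n$. Hence $n\ge\lambda$.

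*The construction.* Number the ovals so that $\beta_r$ is the largest of the $\beta_i$. Call $i$ *heavy* if $\beta_i>9k$, and set
$$c_i=\tfrac23\max(\beta_i-9k,\,0).$$
Then (3) says that $\sum(\beta_i-c_i)\le\lambda$. For heavy $i$ we have
$$\beta_i-c_i=\tfrac12c_i+9k. \tag{5}$$

Set $m_0=0$. Set $D_0=n-\lambda$ for even $d$, and $D_0=\infty$ for odd $d$. For $i=1,\dots,r$ we define an integer $h_i$ with $0\le h_i\le D_{i-1}$, and put
$$m_i=m_{i-1}+\beta_i-h_i,\qquad D_i=D_{i-1}-h_i .$$

If $i$ is not heavy, we take $h_i=0$. If $i$ is heavy, let $t$ be the index of $K_{m_{i-1}}$ plus 2, or $t=1$ when $i=1$. Let $t'\ge t$ be the largest integer such that
$$h_i:=\delta_{t'}-\delta_t\le\min(D_{i-1},\,c_i+2k).$$
When $t'>t$, we put the switches $T_t$ and $T_{t'}$ in the $i$-th block. The numbers $m_i$ strictly increase, and all the $h_i$ are multiples of 4.

We prove by induction that
$$\text{either } h_j\ge c_j \text{ for all } j\le i,\quad\text{or}\quad D_i<2k. \tag{6}$$
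For even $d$ we have $m_i=\lambda+D_i-\sum_{j>i}\beta_j$. So either alternative in (6) implies
$$m_i\le\lambda+2k-\sum_{j>i}(\beta_j-c_j). \tag{7}$$

The induction step is trivial unless $i$ is heavy. In that case, (5) and (7) for $i-1$ give $m_{i-1}\le\lambda-c_i/2-7k$. By Lemmas 4.2(a) and 4.3,
$$e_{t'}\le m_{i-1}+3k+\tfrac12h_i\le\lambda-3k .$$
Thus $t'\le k-4$, and so $\delta_{t'+1}-\delta_{t'}<2k$. By the maximality of $t'$, either $h_i>c_i$ or $D_i<2k$. Since $D_i$ is non-increasing, this proves (6). We also obtain
$$m_i-e_{t'}\ge\beta_i-\tfrac32h_i-3k\ge3k .$$
By Lemma 4.3(c), the index of $K_{m_i}$ is at least $t'+2$.

Each block contains either none or two of the switches $T_t$. So all blocks begin with the same main label, which is that of the outer region. By Lemma 5.1, a block bounded by $K_{m_{i-1}}$ and $K_{m_i}$ gives an outermost oval. The ovals inside it come from the even points of the block, except that between the two switches they come from the non-even points. Their number is
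$$(m_i-m_{i-1})+h_i=\beta_i .$$

*Case 1 ($d$ is odd).* The first alternative in (6) always holds, so $m_r\le\lambda$. The cuts $K_{m_1},\dots,K_{m_r}$ and the chosen switches form an admissible collection. The last block contributes only $\mathcal J$ and outer empty ovals. The curve is maximal, so it realizes $S$.

*Case 2 ($d$ is even).* We use the cuts $K_{m_1},\dots,K_{m_{r-1}}$ and the chosen switches. The triangle $\Delta$ has $\lambda$ even interior points. Hence the oval of the last block contains
$$\lambda-m_{r-1}+h_r=\beta_r-D_r$$
empty ovals.

If $r$ is not heavy, then no $i$ is heavy, and (3) gives $n=\lambda$. The collection is admissible and $D_r=0$, so we are done.

If $r$ is heavy, then $k\ge6$ by (3). By (5) and (7), we have $m_i\le\lambda-7k$ for $i<r$. So all indices are at most $k-4$. Since $D_0\le\sum c_i$, assertion (6) gives $0\le D_r<2k$. Also, $D_r$ is a multiple of 4. If $D_r>0$, add a corner switch of excess $D_r$, which exists by Lemma 4.2(b). By Lemma 5.1, this moves exactly $D_r$ empty ovals from the outer region into the last non-empty oval. The resulting curve realizes $S$. ∎

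## 7. Proof of Theorem 1.2

The congruence (1) is necessary for even $d$, so only the construction is needed. Below, all constants in $O(\cdot)$ are absolute and do not depend on $C$.

Rows $2t-1$ and $2t$ together contain $t-1$ even and $3t-2$ non-even points with positive coordinates. Each split meets a bounded number of rows. By Lemma 5.1 we get:

(∗) *A zone with $e$ even interior points gives $e$ empty ovals to its side region and $3e+O(d)$ empty ovals to its main region.*

Each non-empty oval is assigned at least $Cd$ empty ovals. Hence $r\le d$ for $C\ge1$, and $d$ is large when $C$ is large.

*The order of the ovals.* Call a non-empty oval *principal* if it contains another non-empty oval, and *lateral* otherwise. Since $S$ has no two disjoint nests of depth three, the principal ovals form a single nest.

List the non-empty ovals $O_1,\dots,O_r$ from the inside outwards. First come the lateral ovals inside the innermost principal oval, then that principal oval, then the lateral ovals in the next region, and so on. Let $P_i$ and $Q_i$ be the regions adjacent to $O_i$ from inside and from outside. Then:

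* $O_1$ is lateral;
* $Q_{i-1}=P_i$ if $O_i$ is principal, and $Q_{i-1}=Q_i$ if $O_i$ is lateral and $i>1$;
* $Q_r$ is the outer region.

We construct one block for each $O_i$. It has one switch if $O_i$ is principal and two if $O_i$ is lateral, and it ends with main label $Q_i$. By Lemma 5.1, this produces the non-empty ovals in the required arrangement. It remains to obtain the right numbers of empty ovals.

*The induction.* We maintain the following conditions after the $i$-th block, with an absolute constant $C_1$.

1. Each of $P_1,\dots,P_i$ has received exactly the number of empty ovals prescribed by $S$.
2. The number received so far by $Q_i$ differs by at most $C_1d$ from the number of ovals of $Q_i$ assigned to $O_1,\dots,O_i$.

We choose the splits in the whole positive quadrant, and check afterwards that they form an admissible collection in $\Delta$.

Suppose the previous block ends with $K_m$, where $m=0$ for the first block. Let $x$ and $y$ be the numbers of ovals that the new block would have to add to $P_i$ and $Q_i$ to satisfy both conditions with no error. They differ by at most $C_1d$ from the numbers assigned to $O_i$. Set
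$$u=\frac{3x-y}8,\qquad v=\frac{3y-x}8 .$$
Then $x=3u+v$ and $y=u+3v$. By balance,
$$u,\,v\ \ge\ \frac{(C-4C_1)d}8 . \tag{8}$$

If $O_i$ is lateral, begin the block with the switch whose index exceeds that of $K_m$ by 2, or with $T_1$ if $m=0$. The zone before this switch has $O(d)$ interior points. In both the lateral and the principal case, the main label is now $P_i$.

Next choose a switch $T_t$ with $e_t=m+u+O(d)$. By (∗), the block has so far given $3u+O(d)$ ovals to $P_i$ and $u+O(d)$ ovals to $Q_i$.

After this switch, each even point gives exactly one oval to $P_i$. So we can choose the next cut $K_{m'}$ in such a way that $P_i$ receives exactly $x$ ovals. Then $m'-e_t=v+O(d)$, and $Q_i$ receives
$$u+3v+O(d)=y+O(d)$$
ovals. The constant in this error does not depend on the error at the previous step, and we take it as $C_1$. Thus the errors do not accumulate.

Counting all the points before $K_{m'}$, we see that $4m'$ equals the number of ovals assigned to $O_1,\dots,O_i$, up to $O(d)$. If $i<r$, or if $d$ is odd, at least $Cd$ ovals are assigned to later components. Since $g=4\lambda+O(d)$, we get
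$$m'\le\lambda-Cd/4+O(d).$$
For $C$ large enough, this inequality, (8) and Lemma 4.3 show three things: all indices are at most $k-4$, the splits come in the stated order, and the indices of cuts and switches differ by at least 2.

*Case 1 ($d$ is odd).* Construct all $r$ blocks in this way. The remaining block gives $\mathcal J$ and outer empty ovals. All the inner regions have the prescribed numbers of ovals. By maximality, so does the outer one.

*Case 2 ($d$ is even).* Construct the first $r-1$ blocks in this way. The last block extends to the side $a+b=d$, so no cut is available to end it.

Define $x,y,u,v$ as above, and insert the initial switch if $O_r$ is lateral. The sum $x+y$ is the number of lattice points interior to the last block. Hence $u+v=\lambda-m+O(d)$.

Let $x_t$ be the number of ovals that this block gives to $P_r$ when its last switch is $T_t$. By (∗),
$$x_t=3(e_t-m)+(\lambda-e_t)+O(d)=x+2(e_t-m-u)+O(d).$$
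By Lemma 5.1, we also have $x_{t+1}-x_t=\delta_{t+1}-\delta_t$.

For $C$ large enough, (8) therefore gives an index $t$ with
$$e_t=m+u+O(d),\qquad x_t\le x<x_{t+1}.$$
The resulting collection is admissible, and all its indices are at most $k-4$. By Lemma 4.2(a), the number $\tau=x-x_t$ satisfies $0\le\tau<2k$.

We have obtained an $M$-curve whose scheme differs from $S$ only in that $\tau$ empty ovals lie in $Q_r$ instead of $P_r$. The two values of $p-n$ differ by $2\tau$. Both schemes satisfy (1), so $\tau$ is a multiple of 4.

If $\tau>0$, add a corner switch of excess $\tau$, given by Lemma 4.2(b). By Lemma 5.1, it moves exactly $\tau$ empty ovals from $Q_r$ to $P_r$. The resulting curve realizes $S$. ∎
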